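# The Exact Barrier to High-Dimensional Regression with Convex Losses and Penalties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest asymptotic error of convex M-estimation in linear regression with Gaussian design, when $n/p\to\delta\in(0,\infty)$ and the coefficients and the noise have iid entries. The loss and the penalty may be arbitrary convex functions, the noise law is arbitrary, and the regularization parameter may be chosen by an oracle. The optimal error solves an explicit scalar equation, and separable losses and penalties approach it.

For the square loss, Celentano and Montanari proved a lower bound under a width condition on the penalty, and showed that it is tight for $\delta>1$. We remove the width condition, which proves their conjecture on estimators with a unique minimizer. We also show that their bound is tight for every $\delta$, and extend both statements to non-Gaussian designs.

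## 1 Introduction

Suppose that we observe $X\in\mathbb R^{n\times p}$ and
$$y=X\beta_0+w,\tag{1.1}$$
with $n$ and $p$ large and comparable, and that we know the laws of the entries of $\beta_0$ and $w$. Write $A=X/\sqrt n$, $\xi=w/\sqrt n$ and $\bar y=y/\sqrt n$. A convex M-estimator has the form
$$\widehat\beta\in\arg\min_\beta\{L(\bar y-A\beta)+\lambda\rho(\beta)\},\tag{1.2}$$
where $L$ and $\rho$ are convex and $\lambda>0$. This paper answers the following question:

> *What is the smallest error that (1.2) can reach when the loss, the penalty and the tuning are all optimized?*

The main theorem of Celentano and Montanari [CM22, Theorem 1] gives a partial answer. It bounds the error from below for $L=\|\cdot\|^2$, deterministic $\lambda$, and penalties of *$\delta$-bounded width*. When $n/p\to\delta\le1$, it leaves open whether the bound is achievable and whether other penalties can beat it. Appendix I of [CM22] conjectures that no estimator with a unique minimizer can.

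### 1.1 An example: One tuning parameter versus two

We will prove that no choice of $\lambda$ breaks the barrier, even a choice that uses $\beta_0$. With two tuning parameters, this is false.

Choose $q_1,\dots,q_N\in\mathbb R^p$ as follows. The first two coordinates of $q_k$ are $(k^2,-2k)/(pN^2)$. The others run through a $1/p$-net of the ball of radius $p$ in $\mathbb R^{p-2}$. Let $\rho_1(\beta)=\beta_1$ on the convex hull of these points and $\rho_1=\infty$ elsewhere, and let $\rho_2(\beta)=\beta_2$.

Then $q_k$ is the only minimizer of $\rho_1+k\rho_2$. Least squares with penalty $t(\rho_1+k\rho_2)$ therefore converges to $q_k$ as $t\to\infty$. An oracle that tunes both weights has vanishing error for every $\delta$.

### 1.2 Summary of contributions

1. We prove a lower bound $m_*$ for all convex losses and penalties, simultaneously over $\lambda$ (Theorem 1). It requires no separability, smoothness or width condition, and no moments of the noise.
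2. We show that $m_*$ is the exact optimum for every $\delta>0$ (Theorem 2). For least squares, Theorems 1 and 2 settle both questions left open above (Corollary 2.3).
3. We characterize when convex estimation matches Bayes approximate message passing (AMP). The noise alone can cause a gap (Corollary 3.1).
4. For least squares, we show that the barrier is universal over designs with independent symmetric entries and five bounded moments (Theorem 3).

We do not treat general losses under non-Gaussian designs. Nor do we address the second conjecture in Appendix I of [CM22], which concerns arbitrary polynomial-time rules for breaking ties.

### 1.3 Related literature

Bean, Bickel, El Karoui and Yu [BBEY13] found the optimal unpenalized loss for log-concave noise. Advani and Ganguli [AG16] optimized loss and penalty together in the log-concave case, using statistical physics. Taheri, Pedarsani and Thrampoulidis [TPT21] proved Fisher-information bounds for ridge-penalized convex losses.

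Recently, Tan, Yang and Rush [TYR26] extended the comparison with message passing to rotationally invariant designs, which we do not cover. They treat the square loss and fixed separable penalties, and retain a width condition. Their bound is attained only under log-concavity.

Our formula uses the antitonic information of Feng, Kao, Xu and Samworth [FKXS24], who introduced it to optimize convex losses in fixed dimension. Our proofs use Gordon's inequality [Gor85] as developed in [Sto13, TOH15, TAH18], and localized Gaussian widths as in [Cha14, Bel17]. From [CM22] we take the coordinatewise bound on the risk of a proximal map. We also take their construction of a penalty from a shifted denoiser, which builds on [BBEY13].

Han [Han23] computed the risk under a general convex constraint, assuming a non-degenerate residual. Uniformity in $\lambda$ was known for the Lasso [MM21], and universality for classes of separable penalties [HS23]. Theorem 3 relies on the universality laws of Oymak and Tropp [OT18].

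### 1.4 Notations

Convex functions are proper and lower semicontinuous, with values in $\mathbb R\cup\{\infty\}$. The functions $L$ and $\rho$ are deterministic and may depend on $p$ in any way. We write $\Pi_K$ for projection onto a closed convex set $K$ and $\sigma_K$ for its support function. The variable $Z\sim\mathsf N(0,1)$ is independent of everything else. "With high probability" (whp) means on an event whose probability tends to one.

## 2 The convex barrier and its tightness

We make two assumptions, which remain in force outside Section 4.

**Gaussian design.** The $X_{ij}$ are iid $\mathsf N(0,1)$, and $n/p\to\delta\in(0,\infty)$.

**Random signal and noise.** The $\sqrt p\,\beta_{0j}$ are iid with law $\pi$, which has finite nonzero variance. The $w_i$ are iid with an arbitrary law $\nu$. The design, signal and noise are independent.

### 2.1 The value of the barrier

Let $\mu$ be a law on $\mathbb R$ and $t>0$. Let $f$ and $F$ be the density and distribution function of $\mu*\mathsf N(0,t^2)$. Put $H=f\circ F^{-1}$, with $H(0)=H(1)=0$, and let $\widehat H$ be its least concave majorant. Following [FKXS24], up to a sign, define
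$$\psi_{\mu,t}=-\widehat H'\circ F,\qquad I_\mu(t)=\int_0^1\widehat H'(u)^2\,du.$$
For $B\sim\pi$, the optimal risk of convex denoising is
$$R_\pi(\tau)=\inf\{\mathbb E(\eta(B+\tau Z)-B)^2:\ \eta\text{ nondecreasing and 1-Lipschitz}\}.$$

**Lemma 2.1.** *Let $Y\sim\mu*\mathsf N(0,t^2)$.*

*(i) The map $\psi_{\mu,t}$ is nondecreasing and $t^{-2}$-Lipschitz, and*
$$\mathbb E\psi_{\mu,t}'(Y)=\mathbb E\psi_{\mu,t}(Y)^2=I_\mu(t)\in(0,t^{-2}].$$
*Every nondecreasing Lipschitz $\psi$ satisfies $(\mathbb E\psi'(Y))^2\le I_\mu(t)\,\mathbb E\psi(Y)^2$.*

*(ii) We have $R_\pi(\tau)=\tau^2-\tau^4I_\pi(\tau)$, attained at $\eta=\mathrm{id}-\tau^2\psi_{\pi,\tau}$.*

*(iii) $I_\mu(t)$ is nonincreasing in $t$, and $t^2I_\mu(t)$ is nondecreasing, strictly so unless $\mu$ is a point mass. In particular, $I_\mu$ is continuous.*

*(iv) If $\mu_M$ is $\mu$ conditioned on $[-M,M]$, then $\limsup_{M\to\infty}I_{\mu_M}(t)\le I_\mu(t)$.*

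The proof is in Appendix A. For $\alpha>0$, set
$$\tau(\alpha)^2=\frac1{\delta I_\nu(\alpha)},\qquad \Lambda(\alpha)=\delta\alpha^2I_\nu(\alpha)+\tau(\alpha)^2I_\pi(\tau(\alpha)).$$
By part (ii),
$$\tau(\alpha)^2\,(1-\Lambda(\alpha))=R_\pi(\tau(\alpha))-\alpha^2.\tag{2.1}$$

Both terms of $\Lambda$ are continuous and nondecreasing. On any interval where the first is constant, $\tau(\alpha)$ increases strictly, and hence so does the second. Thus $\Lambda$ is strictly increasing. It eventually exceeds $1$, because $R_\pi\le\operatorname{Var}\pi$.

Let $\alpha_*$ be the unique solution of
$$\Lambda(\alpha_*)=1,$$
or $\alpha_*=0$ if there is none. The **convex barrier** is $m_*=\alpha_*^2$. By (2.1), $m_*\le\operatorname{Var}\pi$.

### 2.2 The lower bound

**Definition 2.2.** Given a response $v\in\mathbb R^n$, a point $\beta$ is *efficient* if $L(v-A\beta)$ and $\rho(\beta)$ are finite and no other point decreases one of them without increasing the other. The *tie set* is
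$$\mathcal T(v)=\{\beta\in\arg\min\rho:\ v-A\beta\in\arg\min L\}.$$

At $v=\bar y$, every solution of (1.2) with finite value is efficient, whatever $\lambda$ is. For the square loss, so is every interpolator of minimal finite penalty.

If $\mathcal T(\bar y)$ is nonempty, it is the solution set of (1.2) for every $\lambda$. In that case some restriction on breaking ties is necessary, since a rule that sees $\beta_0$ can beat even the Bayes risk [CM22, Claim I.1].

**Theorem 1.** *For each $0\le m<m_*$ there is $\varepsilon>0$ with the following property. Take any sequences of convex losses $L$, convex penalties $\rho$, and deterministic strictly convex functions $\chi:\mathbb R^p\to\mathbb R$. Then whp, simultaneously for all $v$ with $\|v-\bar y\|\le\varepsilon$:*

*(a) every efficient point $\beta\notin\mathcal T(v)$ satisfies $\|\beta-\beta_0\|^2>m$;*

*(b) if $\beta$ minimizes $\chi$ over $\mathcal T(v)$, then $\|\beta-\beta_0\|^2>m$.*

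*In particular, whp the minimum-norm solution of (1.2) has squared error greater than $m$ for every $\lambda>0$ at which a finite minimum is attained.*

The proof is in Appendix B. It does not compute the error of the estimator. Instead, it compares how two quantities grow with the distance $r$ from $\beta_0$. One is the local Gaussian width of a sublevel set of $\rho$. The other is the distance from a noisy residual to a sublevel set of $L$.

For $r<\alpha_*$ the first grows faster, whatever the sets are. Hence, if both levels can be met at a point close to $\beta_0$, they can be met with room to spare, and that point is not efficient unless it lies in the tie set.

### 2.3 Achieving the bound

**Theorem 2.** *For each $m>m_*$ there are a differentiable convex function $\bar\ell$ and a strongly convex function $\bar\varrho$ on $\mathbb R$, independent of $p$, such that*
$$\widehat\beta=\arg\min_\beta\Big\{\frac1n\sum_{i=1}^n\bar\ell(y_i-(X\beta)_i)+\frac1p\sum_{j=1}^p\bar\varrho(\sqrt p\,\beta_j)\Big\}$$
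*satisfies $\|\widehat\beta-\beta_0\|^2\le m$ whp. If $\nu=\mathsf N(0,\sigma^2)$ with $\sigma\ge0$, one can take $\bar\ell(x)=x^2$.*

The proof is in Appendix C. Together, the two theorems say:

> *The optimal error of convex M-estimation is $m_*$. Neither non-separable objectives nor oracle tuning of $\lambda$ can lower it.*

### 2.4 Penalized least squares

For $\nu=\mathsf N(0,\sigma^2)$ we have $I_\nu(\alpha)=1/(\sigma^2+\alpha^2)$. Equation (2.1) then gives
$$m_*=\delta\tau_{\sf reg,cvx}^2-\sigma^2,\qquad \tau_{\sf reg,cvx}^2=\sup\{\tau^2:\delta\tau^2-\sigma^2<R_\pi(\tau)\},$$
with $\sup\emptyset=0$. This is the lower bound of [CM22], whose Appendix A identifies their sequence-model risk with $R_\pi$.

**Corollary 2.3.** *Let $L=\|\cdot\|^2$ and $\nu=\mathsf N(0,\sigma^2)$, with $\sigma\ge0$ and any $\delta>0$.*

*(a) For every sequence of convex penalties and every $m<m_*$, whp the minimum-norm solution has squared error greater than $m$, simultaneously over $\lambda$.*

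*(b) For penalties of $\delta$-bounded width, this holds for all solutions.*

*(c) Separable strongly convex penalties approach the value $m_*$.*

*For permutation-symmetric penalties, these statements also hold for deterministic $\beta_0$ and $w$, provided $\|w\|^2/n\to\sigma^2$ and the empirical law of $\sqrt p\,\beta_0$ tends to $\pi$ in the Wasserstein-2 distance.*

Part (a) proves conjecture (i) of [CM22, Appendix I], because a unique solution has minimum norm. Part (b) contains their lower bound, and (c) extends its tightness to $\delta\le1$.

*Proof.* Parts (a) and (c) are cases of Theorems 1 and 2. Part (b) is proved in Appendix B.5.

For deterministic $(\beta_0,w)$, draw $(\beta_0',w')$ from the random model. There are a permutation matrix $P$ and an orthogonal matrix $O$, independent of $X$, such that
$$\|P\beta_0-\beta_0'\|+\|Ow-w'\|/\sqrt n=o_P(1).$$
Replacing $(\beta_0,w)$ by $(P\beta_0,Ow)$ does not change the law of the errors. Since $\|A\|_{\rm op}=O_P(1)$, the new normalized response is within $o_P(1)$ of that of the random model. The lower bounds allow such a perturbation. So does (c), because least squares with a strongly convex penalty is Lipschitz in the response. ∎

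## 3 Log-concavity and the gap to Bayes AMP

Let $J_\mu(t)$ be the Fisher information of $\mu*\mathsf N(0,t^2)$. The Bayes risk of estimating $B$ from $B+\tau Z$ is $\mathsf{mmse}_\pi(\tau)=\tau^2-\tau^4J_\pi(\tau)$, which is strictly increasing in $\tau$. The fixed points of the state evolution of Bayes AMP with noise law $\nu$ [Ran11] solve
$$\delta\tau^2J_\nu(\alpha)=1,\qquad\alpha^2=\mathsf{mmse}_\pi(\tau).\tag{3.1}$$

**Corollary 3.1.** *If $\alpha,\tau>0$ solve (3.1), then $m_*\ge\alpha^2$. Equality holds if and only if both $\pi*\mathsf N(0,\tau^2)$ and $\nu*\mathsf N(0,\alpha^2)$ are log-concave.*

*Proof.* Integration by parts and Lemma 2.1(i) give
$$J_\mu(t)-I_\mu(t)=\mathbb E\big[(f'/f+\psi_{\mu,t})(Y)^2\big].$$
This vanishes exactly when $f$ is log-concave. Hence $\tau(\alpha)\ge\tau$, and
$$R_\pi(\tau(\alpha))\ge\mathsf{mmse}_\pi(\tau(\alpha))\ge\alpha^2.$$
Both inequalities are equalities exactly under the stated condition. Now use (2.1) and the strict monotonicity of $\Lambda$. ∎

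For example, a Cauchy law convolved with a Gaussian is never log-concave. Cauchy noise therefore causes a gap at every $\delta$, even for a Gaussian prior.

## 4 Beyond Gaussian designs

**Theorem 3.** *Keep the assumptions on $n/p$ and $\beta_0$, and let $w=\sigma w'$ with $\sigma\ge0$. Suppose that the entries of $[X,w']$ are independent of each other and of $\beta_0$, symmetric, of variance one, and have uniformly bounded fifth moments. Compute $m_*$ with $\nu=\mathsf N(0,\sigma^2)$.*

*Then Theorem 1 holds for $L=\|\cdot\|^2$ and $v=\bar y$, and Theorem 2 holds with $\bar\ell(x)=x^2$.*

The proof is in Appendix D.

## A Regularity lemmas and tools

### A.1 Proof of Lemma 2.1

*(i)* The variational statement is due to [FKXS24]. We give a proof that also yields the Lipschitz bound. Write $\psi_*=\psi_{\mu,t}$ and $Y=V+tZ$ with $V\sim\mu$.

The function $\widehat H$ is affine on each component of $\{\widehat H>H\}$. At interior contact points it is differentiable, with $\widehat H'=H'$. So $\psi_*$ is continuous and nondecreasing. It equals $-f'/f$ on the closed set $C=\{\widehat H\circ F=f\}$ and is locally constant off $C$. Moreover,
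$$(-f'/f)'(x)=t^{-2}-t^{-4}\operatorname{Var}(V\mid Y=x)\le t^{-2}.$$
The increment of $\psi_*$ over a compact interval equals its increment between the first and last points of $C$ in that interval, and is zero if there are none. This gives the Lipschitz bound.

For bounded nondecreasing Lipschitz $\psi$, integration by parts gives
$$\mathbb E\psi'(Y)\le\int(\widehat H\circ F)\,\psi'=\mathbb E\psi(Y)\psi_*(Y).$$
Equality holds for truncations of $\psi_*$, whose derivatives vanish off $C$. Monotone convergence gives $\mathbb E\psi_*'=\mathbb E\psi_*^2=I_\mu(t)$, which is positive since $\widehat H\ne0$. Truncation and Cauchy–Schwarz give the inequality.

*(ii)* Write an admissible $\eta$ as $\mathrm{id}-\tau^2\psi$, so that $\psi$ is nondecreasing and Lipschitz. By Stein's lemma, its risk is $\tau^2-\tau^4(2\mathbb E\psi'-\mathbb E\psi^2)$. By (i), the bracket is at most $I_\pi(\tau)$, with equality at the admissible choice $\psi_{\pi,\tau}$.

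*(iii)* For $t'>t$, apply (i) to $x\mapsto\mathbb E\psi_{\mu,t'}(x+\sqrt{t'^2-t^2}\,Z)$. With Jensen's inequality, this gives $I_\mu(t')^2\le I_\mu(t)I_\mu(t')$.

The second claim rests on the dispersive ordering of [LT81], which we verify directly. Let $s=1/t$, and let $f_s$ and $x_s$ be the density and $u$-quantile of $sV+Z$. Then $tH(u)=f_s(x_s)$. Differentiation gives $\dot x_s=\mathbb E[V\mid sV+Z=x_s]$ and
$$\frac d{ds}f_s(x_s)=-s\,f_s(x_s)\operatorname{Var}(V\mid sV+Z=x_s).$$
So $tH$ increases pointwise with $t$, strictly on $(0,1)$ unless $V$ is constant.

If $H_1\ge H_2$ are two of the majorants $t\widehat H$, then $\int H_2'(H_1'-H_2')\ge0$. This follows by truncating the nonincreasing function $H_2'$ and integrating by parts. Thus $\int H_1'^2-\int H_2'^2\ge\int(H_1'-H_2')^2$, which proves the claim.

*(iv)* The smoothed densities $f_M$ of $\mu_M$ converge to $f$ in $L^1$. The maps $\psi_M=\psi_{\mu_M,t}$ are equi-Lipschitz and satisfy $\int\psi_M^2f_M\le t^{-2}$, so they are locally uniformly bounded. Pass to a subsequence that realizes the limsup and along which $\psi_M\to\psi$ locally uniformly. Then $\psi_M'\to\psi'$ weak-$*$ in $L^\infty$. By Fatou's lemma and (i),
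$$\lim I_{\mu_M}(t)=\lim\int(2\psi_M'-\psi_M^2)f_M\le\int(2\psi'-\psi^2)f\le I_\mu(t).\qquad∎$$

### A.2 Concentration and Gaussian comparison

**Lemma A.1.** *Let $V_1,V_2,\dots$ be iid in $\mathbb R^k$ with finite second moment. Then $\operatorname{Var}f(V_1/\sqrt N,\dots,V_N/\sqrt N)\to0$, uniformly over 1-Lipschitz $f$.*

*Proof.* Represent $V_i=Q(Z_i)$ with $Z_i$ iid standard normal. Given $\theta>0$, choose a Lipschitz $\widetilde Q$ with $\mathbb E\|Q(Z)-\widetilde Q(Z)\|^2\le\theta^2$. By the Gaussian Poincaré inequality, the standard deviation of $f$ is at most $\theta+\operatorname{Lip}(\widetilde Q)/\sqrt N$. ∎

From now on, $g\sim\mathsf N(0,I_p/n)$ and $z\sim\mathsf N(0,I_n/n)$ are independent of each other and of the data.

**Lemma A.2 (Gordon).** *Let nonempty sets $S\subset\mathbb R^p$ and $U\subset\mathbb R^n$, functions $f_1:S\to\mathbb R$ and $f_2:U\to\mathbb R$, and a number $a$ depend only on $(\beta_0,w)$. Put*
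$$\Phi(h,u)=\langle u,\xi-Ah\rangle+f_1(h)-f_2(u),$$
$$\Gamma(h,u)=\langle u,\xi+\|h\|z\rangle-\|u\|\langle g,h\rangle+f_1(h)-f_2(u).$$
*If $U$ is bounded, then $\mathbb P(\inf_S\sup_U\Phi<a)\le2\,\mathbb P(\inf_S\sup_U\Gamma\le a)$.*

*If $S$ is bounded, then $\mathbb P(\sup_U\inf_S\Phi>a)\le2\,\mathbb P(\sup_U\inf_S\Gamma\ge a)$.*

For finite sets, this is Gordon's inequality in the form of [TOH15], applied conditionally on $(\beta_0,w)$. In general, boundedness of the inner set makes the inner optimum Lipschitz in the outer variable, or identically infinite. We may therefore restrict to countable dense subsets of the graphs of $f_1$ and $f_2$. We then exhaust these by finite sets, the inner one first.

## B Proof of Theorem 1

### B.1 Choice of constants

Let $\alpha_0=\sqrt m$ and fix $\alpha\in(\alpha_0,\alpha_*)$. By (2.1) and continuity, there is $\tau<\tau(\alpha)$ with $R_\pi(\tau)>\alpha^2$. We can thus choose $c_1,c_2$ and define $\varepsilon$ by
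$$\alpha\sqrt{I_\nu(\alpha)}<c_1<c_2<\frac\alpha{\tau\sqrt\delta},\qquad\varepsilon=\frac{(c_2-c_1)(\alpha-\alpha_0)}{10}.$$
By Lemma 2.1(iv), there is $M$ such that $\omega=\mathbb P(|w_1|>M)$ satisfies
$$\alpha\sqrt{I_{\nu_M}(\alpha)}+\sqrt{2\omega}\le c_1.\tag{B.1}$$

Let $\mathcal O=\{i:|w_i|>M\}$. Whp, $|\mathcal O|\le2\omega n$. Throughout this appendix we condition on such a set $\mathcal O$ and on the values $(w_i)_{i\in\mathcal O}$. The other $w_i$ are then iid with law $\nu_M$.

Below, $K\subset\mathbb R^p$ and $D\subset\mathbb R^n$ are deterministic nonempty closed convex sets. Each probability estimate is for fixed sets, with a bound that is uniform in $K$, $D$ and the conditioning. Define
$$K(r)=\{h:\beta_0+h\in K,\ \|h\|\le r\},\qquad F_K(r)=\max_{h\in K(r)}\langle g,h\rangle,$$
$$G_D(r)=\operatorname{dist}(\xi+rz,D),\qquad b(D)=(\mathbb EG_D(\alpha)^2)^{1/2},$$
with $\max\emptyset=-\infty$.

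### B.2 Two slope estimates

**Lemma B.1.** *Whp, every $h\in K(\alpha)$ satisfies*
$$F_K(\alpha)\ge\langle g,h\rangle_++c_2(\alpha-\|h\|)-\varepsilon.$$

*Proof.* Put $\tau_p=\tau\sqrt{n/p}$ and $h^*=\Pi_K(\beta_0+\tau_pg)-\beta_0$. The $j$th coordinate of $\Pi_K$ is nondecreasing and 1-Lipschitz in its $j$th argument. Conditioning on the other arguments, as in [CM22, Appendix A], gives $\mathbb E\|h^*\|^2\ge R_\pi(\tau)$. Since $\|h^*\|$ is Lipschitz in $(\beta_0,g)$, Lemma A.1 shows that $\|h^*\|>\alpha$ whp.

On this event, take $h\in K(\alpha)$ and a point $h'$ of norm $\alpha$ on the segment $[h,h^*]$. The concave function $x\mapsto\langle g,x\rangle-\|x\|^2/(2\tau_p)$ is maximized over $K-\beta_0$ at $h^*$, so it is nondecreasing along the segment. Hence $\langle g-h'/\tau_p,h'-h\rangle\ge0$. For large $p$, it follows that
$$F_K(\alpha)-\langle g,h\rangle\ge\frac{\alpha^2-\langle h',h\rangle}{\tau_p}\ge c_2(\alpha-\|h\|).$$

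To obtain the positive part, apply this also to $h_0=\Pi_K(\beta_0)-\beta_0$. We have $\|h_0\|\le\|h\|$, and $h_0$ is independent of $g$. Thus the event $\{\|h_0\|\le\alpha,\ \langle g,h_0\rangle<-\varepsilon\}$ has probability $O(1/n)$. ∎

**Lemma B.2.** *Whp,*
$$G_D(r)\ge b(D)-c_1(\alpha-r)-\varepsilon\ \text{ on }[0,\alpha],\qquad G_D(r)\le b(D)+2\varepsilon\ \text{ on }[0,\alpha+\varepsilon].$$

*Proof.* The function $\bar G(r)=(\mathbb EG_D(r)^2)^{1/2}$ is convex, even and 1-Lipschitz. In particular, it is nondecreasing for $r\ge0$. Let $\Psi=(\mathrm{id}-\Pi_D)(\xi+\alpha z)$. Then $\mathbb E\|\Psi\|^2=b(D)^2$ and $(\bar G^2)'(\alpha)=2\mathbb E\langle z,\Psi\rangle$.

The $i$th coordinate of $\mathrm{id}-\Pi_D$ is nondecreasing and Lipschitz in its $i$th argument. For $i\notin\mathcal O$, condition on the other arguments and apply Stein's lemma and Lemma 2.1(i). Averaging gives
$$\mathbb Ez_i\Psi_i\le\alpha\sqrt{I_{\nu_M}(\alpha)/n}\;(\mathbb E\Psi_i^2)^{1/2}.$$
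The indices in $\mathcal O$ contribute at most $\sqrt{2\omega}\,b(D)$ in total. By Cauchy–Schwarz and (B.1), $\mathbb E\langle z,\Psi\rangle\le c_1b(D)$.

If $b(D)>0$, then $\bar G'(\alpha)\le c_1$, and convexity gives $\bar G(r)\ge b(D)-c_1(\alpha-r)$ on $[0,\alpha]$. If $b(D)=0$, this inequality is trivial. Also $\bar G\le b(D)+\varepsilon$ on $[0,\alpha+\varepsilon]$.

Finally, $G_D$ is $\|z\|$-Lipschitz in $r$. Lemma A.1, applied on a finite grid, shows that $|G_D-\bar G|\le\varepsilon$ on $[0,\alpha+\varepsilon]$ whp. ∎

The width $F_K(\alpha)$ is not Lipschitz in $\beta_0$. The next lemma substitutes for its concentration.

**Lemma B.3.** *Fix $q>0$. If $\mathbb P(F_K(\alpha)\ge a)\ge q$, then $F_K(\alpha+\varepsilon)\ge a-\varepsilon$ whp, uniformly in $a$.*

*Proof.* Let $d$ be the distance from $(\beta_0,g)$ to the closed set of pairs at which $F_K(\alpha)\ge a$. It is 1-Lipschitz and vanishes with probability at least $q$, so $(\mathbb Ed)^2\le\operatorname{Var}(d)/q$. By Lemma A.1, $d=o_P(1)$.

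A point $\beta\in K$ that attains the maximum at a nearest such pair satisfies $\|\beta-\beta_0\|\le\alpha+d$ and $\langle g,\beta-\beta_0\rangle\ge a-d(\alpha+\|g\|)$. ∎

### B.3 Feasibility near the truth excludes separation

Consider the events
$$\mathcal N(K,D)=\{\exists h\in K(\alpha_0):\ \operatorname{dist}(\xi-Ah,D)\le\varepsilon\},$$
$$\mathcal S(K,D)=\{\exists u,\ \|u\|=1:\ \sigma_{AK+D}(u)<\langle u,\bar y\rangle+2\varepsilon\}.$$
The first increases with $K$ and $D$, and the second decreases.

**Lemma B.4.** *We have*
$$\mathbb P(\mathcal N(K,D))\le2\,\mathbb P(F_K(\alpha)\ge b(D)+6\varepsilon)+o(1),\tag{B.2}$$
$$\mathbb P(\mathcal S(K,D))\le2\,\mathbb P(F_K(\alpha+\varepsilon)\le b(D)+4\varepsilon)+o(1).\tag{B.3}$$

*Proof.* We use Lemma A.2 with $f_1=0$ and $f_2=\sigma_D$, restricting $u$ to the domain of $\sigma_D$. The cases in which an index set is empty are immediate.

For (B.2), take $S=K(\alpha_0)$ and $\|u\|\le1$. Then $\sup_u\Phi=\operatorname{dist}(\xi-Ah,D)$, so $\mathcal N$ implies $\inf\sup\Phi<2\varepsilon$. By Lemmas B.1 and B.2, whp every $h\in S$ satisfies
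$$\sup_u\Gamma\ge G_D(\|h\|)-\langle g,h\rangle_+\ge b(D)-F_K(\alpha)+(c_2-c_1)(\alpha-\alpha_0)-2\varepsilon.$$
The right side equals $b(D)-F_K(\alpha)+8\varepsilon$, which proves (B.2).

For (B.3), take $S=K(\alpha+\varepsilon)$ and $\|u\|=1$. The event $\mathcal S$ implies $\sup\inf\Phi>-2\varepsilon$. On the other hand, whp
$$\sup_u\inf_h\Gamma\le\inf_{h\in S}\{G_D(\|h\|)-\langle g,h\rangle\}\le b(D)+2\varepsilon-F_K(\alpha+\varepsilon).\qquad∎$$

**Lemma B.5.** *Whp, there are no nonempty sublevel sets $K=\{\rho\le t\}$ and $D=\{L\le s\}$ for which $\mathcal N(K,D)$ and $\mathcal S(K,D)$ both occur.*

*Proof.* Fix $q>0$ and an integer $k_0$ with $k_0\varepsilon>\alpha/\sqrt\delta$. Sort the sublevel sets $D$ into classes according to $k=\min\{\lfloor b(D)/\varepsilon\rfloor,k_0\}$, and fix one class. Call $K$ *small* if $\mathbb P(F_K(\alpha)\ge(k+6)\varepsilon)\le q$.

If $K$ is small, (B.2) gives $\mathbb P(\mathcal N(K,D))\le2q+o(1)$ for every $D$ in the class. When $k=k_0$, every $K$ is small for large $p$, because $F_K(\alpha)\le\alpha\|g\|$.

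If $k<k_0$ and $K$ is not small, Lemma B.3 gives $F_K(\alpha+\varepsilon)\ge(k+5)\varepsilon>b(D)+4\varepsilon$ whp. Then $\mathbb P(\mathcal S(K,D))=o(1)$ by (B.3).

Sublevel sets are nested and indexed by real numbers. Hence the union of the events $\mathcal N(K,D)$, over all small $K$ and all $D$ in the class, is the union of one increasing sequence of them. Its probability is therefore at most $2q+o(1)$. In the same way, using decreasing levels, the union of the events $\mathcal S(K,D)$ over the remaining $K$ and all $D$ in the class has probability $o(1)$.

Summing over the classes bounds the failure probability by $2q(k_0+1)+o(1)$. Since $q$ is arbitrary, the lemma follows. ∎

### B.4 Conclusion of the proof

*Part (a).* Work on the event of Lemma B.5. Let $\|v-\bar y\|\le\varepsilon$, and let $\beta$ be efficient at $v$ with $\|\beta-\beta_0\|\le\alpha_0$. Put
$$e=v-A\beta,\qquad K=\{\rho\le\rho(\beta)\},\qquad D=\{L\le L(e)\}.$$
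Then $\mathcal N(K,D)$ occurs, so $\mathcal S(K,D)$ does not. Thus the closure of the convex set $AK+D$ contains the ball of radius $2\varepsilon$ about $\bar y$. It follows that $v$ is an interior point of $AK+D$.

Suppose that $\beta\notin\mathcal T(v)$. Then some $(\beta_1,e_1)\in K\times D$ has $\rho(\beta_1)<\rho(\beta)$ or $L(e_1)<L(e)$. For small $\theta>0$, there is $(\beta',e')\in K\times D$ with
$$A\beta'+e'=v+\frac\theta{1-\theta}(v-A\beta_1-e_1).$$
The point $(1-\theta)\beta'+\theta\beta_1$ has residual $(1-\theta)e'+\theta e_1$. By convexity, it strictly improves one criterion and does not worsen the other. This contradicts efficiency.

*Part (b).* We may assume that $\arg\min\rho$ is nonempty. Let $\widetilde\rho=\chi$ on that set and $\widetilde\rho=\infty$ elsewhere. The minimizer of $\chi$ over $\mathcal T(v)$ is efficient for $(L,\widetilde\rho)$. If its squared error is at most $m$, part (a) for that pair shows that it equals the unique minimizer $\beta^\circ$ of $\widetilde\rho$.

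But $\beta^\circ$ is deterministic, so $\mathbb E\|\beta^\circ-\beta_0\|^2\ge\operatorname{Var}\pi>m$. By Lemma A.1, $\|\beta^\circ-\beta_0\|^2>m$ whp. ∎

### B.5 Penalties of bounded width

We prove Corollary 2.3(b). By Theorem 1(a), it suffices to show that $\mathbb P(\mathcal N(K,\{0\}))\to0$ when $K=\arg\min\rho$ is nonempty.

In our normalization, $\delta$-bounded width implies that, for each $t>0$,
$$\limsup_{p\to\infty}\ \limsup_{\lambda\to\infty}\ \mathbb E\langle g,\operatorname{prox}_{\lambda\rho}(\beta_0+tg)\rangle\le t.$$
Since $\operatorname{prox}_{\lambda\rho}\to\Pi_K$ as $\lambda\to\infty$, dominated convergence gives the same bound for $\Pi_K$. The function $d(t)=\mathbb E\operatorname{dist}(\beta_0+tg,K)^2$ has derivative
$$d'(t)=2tp/n-2\mathbb E\langle g,\Pi_K(\beta_0+tg)\rangle\ge0.$$
Fatou's lemma gives $d(\alpha)\ge\alpha^2(\delta^{-1}-1)-o(1)$. On the other hand,
$$\operatorname{dist}(\beta_0+\alpha g,K)^2\le\alpha^2\|g\|^2-2\alpha F_K(\alpha)+\alpha^2.$$
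Lemma A.1 now gives $F_K(\alpha)\le\alpha+o_P(1)$. Since $b(\{0\})\ge\alpha$, the claim follows from (B.2). ∎

## C Proof of Theorem 2

Fix $\alpha_*<\alpha<r=\sqrt m$, and set
$$\tau=\tau(\alpha),\qquad I=I_\nu(\alpha),\qquad R=R_\pi(\tau),\qquad\lambda=RI.$$
We have $R\ge\mathsf{mmse}_\pi(\tau)>0$, and $R<\alpha^2$ by (2.1).

**Step 1: Construct the loss and the penalty.** Let $\eta=\mathrm{id}-\tau^2\psi_{\pi,\tau}+c$, with the constant $c$ chosen so that $\mathbb E(\eta(B+\tau Z)-B)^2=\alpha^2$. Let $\psi=R\,\psi_{\nu,\alpha}$. By Lemma 2.1, both $\eta$ and $\mathrm{id}-\psi$ are nondecreasing and 1-Lipschitz. Every such map on $\mathbb R$ is a proximal map [Mor65]. So $\eta=\operatorname{prox}_\varrho$ and $\mathrm{id}-\psi=\operatorname{prox}_\ell$ for some convex $\varrho$ and $\ell$.

Let $\ell_\gamma(x)=\min_v\{\ell(v)+(x-v)^2/(2\gamma)\}$. For a small $\gamma>0$ we will take
$$\bar\ell=\ell_\gamma,\qquad\bar\varrho(x)=\lambda\varrho(x)+\gamma x^2.$$
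For centered Gaussian $\nu$, the map $\psi$ is linear. Then $\ell_\gamma$ is a positive multiple of $x^2$ up to a constant, and rescaling the objective gives the square loss.

Put $L(e)=n^{-1}\sum_i\ell(\sqrt n\,e_i)$ and $\rho(\beta)=p^{-1}\sum_j\varrho(\sqrt p\,\beta_j)$. Define $L_\gamma$ from $\ell_\gamma$ in the same way. Its convex conjugate is $L^*+\gamma\|\cdot\|^2/2$. We first study
$$\mathcal M(h)=L_\gamma(\xi-Ah)+\lambda\rho(\beta_0+h),$$
using Lemma A.2 with $f_1=\lambda\rho(\beta_0+\cdot)$ and $f_2=L_\gamma^*$, each restricted to its domain.

**Step 2: An approximate saddle point.** Let $\tau_p=\tau\sqrt{n/p}$, so that $\tau_p\to I^{-1/2}$. Define
$$h^*=\operatorname{prox}_\rho(\beta_0+\tau_pg)-\beta_0,\qquad e^*=\operatorname{prox}_L(\xi+\alpha z),\qquad u^*=\xi+\alpha z-e^*.$$
Then $u^*\in\partial L(e^*)$ and $\tau_pg-h^*\in\partial\rho(\beta_0+h^*)$. The law of large numbers, Stein's lemma and Lemma 2.1 give, in probability,
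$$\|h^*\|\to\alpha,\qquad\tau_p\langle g,h^*\rangle\to R,\qquad\|u^*\|\to R\sqrt I,\qquad\langle z,u^*\rangle\to\alpha\lambda.\tag{C.1}$$

Moreover, $L(e^*)+\lambda\rho(\beta_0+h^*)=a_p+o_P(1)$, where $a_p$ depends only on $w$. To see this, write $L(e^*)=L_1(\xi+\alpha z)-\|u^*\|^2/2$. Since $\ell_1'=\psi$,
$$|\ell_1(w_i+\alpha Z)-\ell_1(w_i)|\le\alpha|Z\psi(w_i+\alpha Z)|+\alpha^2Z^2/2.$$
The right side is integrable, so $L_1(\xi+\alpha z)-L_1(\xi)$ converges to a constant. So does $\rho(\beta_0+h^*)$, because $\varrho\circ\eta$ grows at most quadratically.

**Step 3: Upper bound on the ball.** Whp, $\|h^*\|\le r$. Using $L^*(u)\ge\langle u,e^*\rangle-L(e^*)$, we get
$$\sup_u\Gamma(h^*,u)\le a_p+o_P(1)+\frac1{2\gamma}\Big(\big\|u^*+(\|h^*\|-\alpha)z\big\|-\langle g,h^*\rangle\Big)_+^2.$$
The last term is $o_P(1)$ by (C.1). Since $L_\gamma$ is finite everywhere, Fenchel duality gives $\min_{\|h\|\le r}\mathcal M=\sup_u\inf_{\|h\|\le r}\Phi$. By Lemma A.2,
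$$\min_{\|h\|\le r}\mathcal M(h)\le a_p+o_P(1).\tag{C.2}$$

**Step 4: Lower bound on the sphere.** Restrict $u$ to the ball of radius $R\sqrt I+1$, which contains $u^*$ whp. Define
$$\mathcal D(h)=\rho(\beta_0+h)-\rho(\beta_0+h^*)-\langle\tau_pg-h^*,h-h^*\rangle\ge0.$$
We have
$$\langle u^*,\xi+rz\rangle-L^*(u^*)=L(e^*)+\|u^*\|^2+(r-\alpha)\langle u^*,z\rangle.$$
Substituting (C.1) gives, uniformly over $\|h\|=r$,
$$\Gamma(h,u^*)=a_p+\lambda\big[\alpha r-\langle h^*,h\rangle+\mathcal D(h)\big]-\gamma\lambda R/2+o_P(1).$$

Let $\kappa=\alpha/r<1$. The bracket equals $\frac\kappa2\|h-h^*/\kappa\|^2+\mathcal D(h)+o_P(1)$. Minimizing coordinate by coordinate, it is at least $\Delta-o_P(1)$, where
$$\Delta=\mathbb E\min_x\Big\{\frac\kappa2(x-\Theta/\kappa)^2+\varrho(B+x)-\varrho(B+\Theta)-\varphi(Y)(x-\Theta)\Big\}.$$
Here $Y=B+\tau Z$, $\Theta=\eta(Y)-B$ and $\varphi=\mathrm{id}-\eta$. The minimum is nonnegative, and the choice $x=\Theta$ shows that it is integrable. By Lemma A.2,
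$$\inf_{\|h\|=r}\mathcal M(h)\ge a_p+\lambda\Delta-\gamma\lambda R/2-o_P(1).\tag{C.3}$$

**Step 5: The gap $\Delta$ is positive.** Suppose that $\Delta=0$. Then, almost surely, the minimum is attained at $x=\Theta/\kappa$, and $\varphi(Y)\in\partial\varrho(B+\Theta/\kappa)$. With $\theta=1/\kappa-1>0$, this says that $\varphi(Y+\theta\Theta)=\varphi(Y)$. By continuity,
$$\varphi\big(x+\theta(\eta(x)-b)\big)=\varphi(x)\qquad\text{for all }x\in\mathbb R,\ b\in\operatorname{supp}\pi.$$

Given $x_0$, choose $b\in\operatorname{supp}\pi$ with $b\ne\eta(x_0)$. For a suitable $x$ near $x_0$, the interval with endpoints $x$ and $x+\theta(\eta(x)-b)$ contains $x_0$ in its interior. The monotone function $\varphi$ is constant on that interval. So $\varphi$ is locally constant everywhere, which contradicts $\mathbb E\varphi'(Y)=\tau^2I_\pi(\tau)>0$.

**Step 6: Conclude.** The number $\Delta$ does not depend on $\gamma$. Whp, the ridge term $\gamma\|\beta_0+h\|^2$ lies in $[0,C\gamma]$ on the ball $\|h\|\le r$, for a constant $C$. Choose $\gamma$ with $\gamma(C+\lambda R/2)<\lambda\Delta$.

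By (C.2) and (C.3), whp the full objective is smaller at some point of the ball than anywhere on its boundary. By convexity, its minimizer satisfies $\|\widehat\beta-\beta_0\|<r$. ∎

## D Proof of Theorem 3

Let $\Xi=[X,w']$ and $G\sim\mathsf N(0,I_{p+1})$. We use two results from [OT18, Theorems I and II; see also Sections 1.5 and 1.6]. Both are uniform in the set.

- If $E$ is a nonempty compact convex subset of the unit ball, then
$$\min_{x\in E}\|\Xi x\|=\Big(\mathbb E\min_{x\in E}\{\sqrt n\|x\|+\langle G,x\rangle\}\Big)_++o_P(\sqrt n).$$
- If $\Omega$ is a closed, spherically convex subset of the unit sphere and $\mathbb E(\max_{x\in\Omega}\langle G,x\rangle)_+^2\ge(1+c)n$ for a fixed $c>0$, then $0\in\Xi\Omega$ whp.

For a nonempty compact convex set $C\subset\mathbb R^p$, which may depend on $\beta_0$, put
$$\phi(C)=\min_{h\in C}\|\xi-Ah\|,\qquad Q(C)=\min_{h\in C}\Big\{\sqrt{\sigma^2+\|h\|^2}-\langle g,h\rangle\Big\}.$$

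**Lemma D.1.** *Uniformly over such $C$ within a centered ball of fixed radius, $\phi(C)=Q(C)_++o_P(1)$. Moreover, $\mathbb P(Q(C)\le-\varepsilon,\ \phi(C)>0)\to0$ for each $\varepsilon>0$.*

*Proof.* Condition on $\beta_0$ and take $E=\{(-h,\sigma):h\in C\}$. Gaussian concentration gives $Q(C)=\mathbb E_gQ(C)+o_P(1)$. The first claim is then the first result above, after rescaling.

For the second claim, we may assume that $\mathbb E_gQ(C)\le-\varepsilon/2$ and $0\notin E$. The radial projection $\Omega$ of $E$ is closed and spherically convex. Let $W=\max_{x\in\Omega}\langle G,x\rangle$, which has variance at most one. If $c_0$ bounds the norm on $E$, then
$$\frac{\varepsilon\sqrt n}2\le\mathbb E\max_{x\in E}\{\langle G,x\rangle-\sqrt n\|x\|\}\le c_0\big((\mathbb EW-\sqrt n)_++1\big).$$
So the second result above applies. ∎

### D.1 The lower bound

Choose the constants of Appendix B.1 for $\nu=\mathsf N(0,\sigma^2)$, without conditioning on the noise. The sets $D$ are now centered balls of radius $s\ge0$. Redefine
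$$G_D(r)=\big(\sqrt{\sigma^2+r^2}-s\big)_+,\qquad b(D)=G_D(\alpha).$$
The bounds of Lemma B.2 hold deterministically, since $\alpha/\sqrt{\sigma^2+\alpha^2}<c_1$. Lemmas B.1 and B.3 do not involve the design.

By Lemma D.1, up to an event of probability $o(1)$, the event $\mathcal N(K,D)$ implies $Q(K(\alpha_0))\le s+2\varepsilon$. Then some $h\in K(\alpha_0)$ has $G_D(\|h\|)-\langle g,h\rangle_+\le2\varepsilon$. So (B.2) follows as before.

For $K=\{\rho\le t\}$, let $K^\circ=\{\rho<t\}$ if $t>\inf\rho$, and $K^\circ=K$ otherwise. Let $D^\circ$ be the open ball if $s>0$, and $\{0\}$ otherwise. Replace $\mathcal S$ by
$$\mathcal S'=\{\bar y\notin AK^\circ+D^\circ\},$$
which also decreases in both levels. We claim that it satisfies (B.3).

If $F_K(\alpha+\varepsilon)>b(D)+4\varepsilon$, then $Q(K(\alpha+\varepsilon))\le s-3\varepsilon$. Contract $K(\alpha+\varepsilon)$ slightly toward a point of $K^\circ-\beta_0$. This gives a compact convex set $C\subset K^\circ-\beta_0$ within Hausdorff distance $1/p$ of it, depending only on $\beta_0$. Outside an event of probability $o(1)$, we then have $Q(C)\le s-2\varepsilon$. Lemma D.1 gives $\phi(C)=0$ if $s\le\varepsilon$, and $\phi(C)<s$ otherwise. In both cases $\mathcal S'$ fails, which proves the claim.

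Lemma B.5 therefore holds with $\mathcal S'$. Apply it at the levels of an efficient point of squared error at most $m$. We obtain a point of $K^\circ$ whose residual lies in $D^\circ$. Efficiency then forces $t=\inf\rho$ and $s=0$. This is part (a) of Theorem 1, and part (b) follows from it as in Appendix B.4.

### D.2 Tightness

Fix $\alpha_*<r_1<r_2=\sqrt m$. Take the strongly convex penalty $\rho$ that Theorem 2 provides for the square loss and squared error $r_1^2$. For $r\in\{r_1,r_2\}$, let
$$v_r=\min_{\|h\|\le r}\{\|\xi-Ah\|^2+\rho(\beta_0+h)\},\qquad\rho_r=\min_{\|h\|\le r}\rho(\beta_0+h).$$
These are finite whp, by Theorem 2.

For $\theta>0$, put $C_k=\{\|h\|\le r:\rho(\beta_0+h)\le\rho_r+k\theta\}$. The set $C_0$ is a single point, so $\phi(C_0)^2\le\sigma^2+r^2+1$ whp. Hence $v_r$ is within $\theta$ of
$$\min_{0\le k\le\lceil(\sigma^2+r^2+1)/\theta\rceil}\{\phi(C_k)^2+\rho_r+k\theta\}.$$
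Apply Lemma D.1 to these finitely many sets, and let $\theta\downarrow0$. It follows that $v_r$ differs by $o_P(1)$ from its value in the Gaussian model with the same $\beta_0$.

In the Gaussian model, $v_{r_1}=v_{r_2}$ whp. So here $v_{r_1}-v_{r_2}=o_P(1)$. By strong convexity, the minimizers over the two balls are $o_P(1)$ apart. The minimizer over the larger ball is thus interior whp, so it is the global minimizer, and its squared error is less than $m$. ∎
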